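\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\K{\mathbb K}
\def\PP{\mathbb P}\def\OO{\mathcal O}
\def\Gr{{\rm Gr}}\def\U{{\rm U}}\def\SU{{\rm SU}}\def\SO{{\rm SO}}
\def\Hom{{\rm Hom}}\def\End{{\rm End}\,}\def\Ext{{\rm Ext}^1}
\def\rk{{\rm rk}\,}\def\tr{{\rm tr}\,}
\def\phi{\varphi}\def\le{\leqslant}\def\ge{\geqslant}
\def\An{A^\natural}
\newcounter{punct}
\newcommand{\punct}[1]{\medskip\stepcounter{punct}{\bf\arabic{punct}. #1.}}

\begin{document}

\begin{center}
{\large\bf Splitting of triangles in Grassmannians\\
and Jordan angles in continuous dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p<q$. Consider three $p$-dimensional subspaces of a real, complex or
quaternionic space of dimension $p+q$. We prove that their Jordan angles are
those of an orthogonal sum of $q-p$ real triples, each consisting of
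$r$-dimensional subspaces of some $\R^{2r+1}$. In particular, the possible
angles do not depend on the field. They are described by the Horn--Klyachko
inequalities, as Neretin conjectured, if and only if $q\ge 2p$.

We also prove that every limit of such triples of angles, as the dimension
grows, is realized exactly by three projections in every factor of type
${\rm II}_1$.
\end{abstract}

Neretin \cite{Ner} proved inequalities of Lidskii type for the angles between
three real subspaces. We show how all triples of angles can be constructed,
in finite and in continuous dimension. Earlier work is discussed in Section 13.

\punct{Triangles} Let $\K$ be $\R$, $\C$ or $\HH$, let $p\le q$, and put
$n=p+q$. We write $\Gr_{p,q}(\K)$ for the Grassmannian of $p$-dimensional
subspaces of $\K^n$. The {\it Jordan angles} between $L,M\in\Gr_{p,q}(\K)$ are
the arccosines of the singular values of the orthogonal projection $L\to M$.
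In decreasing order they form a vector $\Psi[L,M]\in[0,\pi/2]^p$.

A {\it triangle} is a triple $L_1,L_2,L_3\in\Gr_{p,q}(\K)$. Its {\it sides}
are the vectors $\phi^k=\Psi[L_k,L_{k+1}]$, with $k$ taken modulo 3. The sides
of an orthogonal sum of triangles are obtained by merging the lists of angles.
We allow summands with $p=0$. For a vector of angles $\phi$ put
$$\widehat\phi=\frac1\pi(\phi_1,\dots,\phi_p,0,\dots,0,-\phi_p,\dots,-\phi_1)
\in\R^n .$$
Let $s_k$ be $+1$ on $L_k$ and $-1$ on $L_k^\bot$, and let $u_k=s_ks_{k+1}$.
Then $u_1u_2u_3=1$. For $\K=\R,\C$ the eigenvalues of $u_k$ are
$\exp(2\pi i\widehat\phi^{\,k}_j)$.

\punct{Quantum Horn inequalities} For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$
let $\sigma_I$ be the class of the Schubert variety
$\{W:\dim W\cap F_{i_j}\ge j\}$ in the Grassmannian of $r$-planes in $\C^n$.
We call $(I_1,I_2,I_3,d)$ {\it admissible} if the Gromov--Witten invariant
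$\langle\sigma_{I_1},\sigma_{I_2},\sigma_{I_3}\rangle_d$ is nonzero. When the
expected dimension is zero, this invariant counts maps of degree $d$ from
$\PP^1$ that send three fixed points to general translates of the three
varieties. Otherwise it vanishes, see \cite{Ber}.

\smallskip
{\sc Proposition 1} (Agnihotri--Woodward \cite{AW}, Belkale \cite{Bel}).
{\it Let $\lambda^1,\lambda^2,\lambda^3\in\R^n$ be nonincreasing vectors, each
with zero sum and with $\lambda^k_1-\lambda^k_n\le1$. Matrices
$u_k\in\SU(n)$ with eigenvalues $\exp(2\pi i\lambda^k_j)$ and with
$u_1u_2u_3=1$ exist if and only if
\begin{equation}\label{qh}
\sum_{k=1}^3\sum_{j\in I_k}\lambda^k_j\le d
\qquad\mbox{for all admissible }(I_1,I_2,I_3,d).
\end{equation}}

The inequalities with $d=0$ are the {\it Horn--Klyachko inequalities}. They
imply the same inequality for every triple with
$\sigma_{I_1}\sigma_{I_2}\sigma_{I_3}\ne0$ in ordinary cohomology
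\cite[\S4]{AW}.

\smallskip
{\sc Lemma 2.} {\it Let $(I_1,I_2,I_3,d)$ be admissible in dimension $n$.
Replace each index $j$ by $m(j-1)+1,\dots,mj$, and replace $d$ by $md$. The
result is admissible in dimension $mn$.}

\smallskip
{\sc Proof.} For general flags, a map $f$ counted by the invariant is a
transversal solution meeting the open Schubert cells. The map $f\otimes\C^m$
solves the new problem for flags refining $F_\bullet\otimes\C^m$. Both the
expected dimension and the dimension of the space of first order deformations
are multiplied by $m^2$, so both remain zero. Hence this solution persists for
general flags.

\smallskip
{\sc Corollary 3.} {\it For any triangle over $\R$, $\C$ or $\HH$, the vectors
$\lambda^k=\widehat\phi^{\,k}$ satisfy \eqref{qh}.}

\smallskip
{\sc Proof.} For $\R$ and $\C$ apply Proposition 1. A quaternionic triangle is
a complex triangle in $\C^{2n}$ with each angle repeated twice, and we apply
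Lemma 2 with $m=2$.

\punct{The results}

\smallskip
{\sc Theorem A.} {\it Let $p<q$ and $\K=\R,\C$ or $\HH$. Every triangle in
$\Gr_{p,q}(\K)$ has the same sides as an orthogonal sum of $q-p$ triangles in
real Grassmannians
$$\Gr_{r_j,r_j+1}(\R),\qquad r_j\ge0,\quad r_1+\dots+r_{q-p}=p .$$}

{\sc Theorem B.} {\it Let $1\le p\le q$, and let
$\phi^1,\phi^2,\phi^3\in[0,\pi/2]^p$ be nonincreasing.

{\rm a)} Exclude the case $\K=\R$, $p=q$. The $\phi^k$ are the sides of a
triangle in $\Gr_{p,q}(\K)$ if and only if the $\widehat\phi^{\,k}$ satisfy
\eqref{qh}.

{\rm b)} The Horn--Klyachko inequalities alone characterize the sides of
triangles in $\Gr_{p,q}(\K)$ if and only if $q\ge2p$.}

\smallskip
{\sc Remark.} The inclusion in \cite[Theorem B]{Ner} corresponds to the
Lidskii--Wielandt inequalities, a part of the case $d=0$. Statement b) gives
the exact range of validity of the conjecture at the end of \cite{Ner}.

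\smallskip
Now let $P,Q$ be projections of trace $t\in(0,1/2]$ in a ${\rm II}_1$ factor
with normalized trace $\tau$. Their {\it angle function} is the nonincreasing
function $\phi:(0,t)\to[0,\pi/2]$ determined almost everywhere by
$$\tau\bigl((PQP)^m\bigr)=\int_0^t\cos^{2m}\phi(s)\,ds,\qquad m\ge1 .$$
Define $\widehat\phi(s)$ to be $\phi(s)/\pi$ on $(0,t)$, zero on $[t,1-t]$, and
$-\phi(1-s)/\pi$ on $(1-t,1)$. We identify vectors in $\R^n$ with step
functions on $(0,1)$.

\smallskip
{\sc Theorem C.} {\it For nonincreasing functions
$\phi^1,\phi^2,\phi^3:(0,t)\to[0,\pi/2]$ the following are equivalent.

{\rm i)} For every $n$ and every admissible $(I_1,I_2,I_3,d)$ in dimension $n$,
$$\sum_{k=1}^3\sum_{j\in I_k}\int_{(j-1)/n}^{j/n}\widehat\phi^{\,k}(s)\,ds
\le\frac dn .$$

{\rm ii)} The triple $(\widehat\phi^{\,k})$ is an $L^1$-limit of triples coming
from triangles in $\Gr_{p,q}(\C)$ with $p/(p+q)\to t$.

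{\rm iii)} Every ${\rm II}_1$ factor contains three projections of trace $t$
whose angle functions are exactly $\phi^1,\phi^2,\phi^3$.}

\punct{Preliminaries on bundles} In Sections 4--7 all angles lie in
$(0,\pi/2)$ and are multiples of $\pi/\ell$, where $\ell\ge4$ is even.

Let $\Delta$ be the group generated by the reflections $\rho_1,\rho_2,\rho_3$
in the sides of a hyperbolic triangle with angles $\pi/\ell$. Let $\Delta^+$ be
its orientation preserving subgroup. Choose a torsion-free subgroup
$\Gamma\subset\Delta^+$ that is normal and of finite index in $\Delta$. The
quotient $Y$ of the hyperbolic plane by $\Gamma$ is a compact Riemann surface.
The finite groups $G=\Delta/\Gamma$ and $G^+=\Delta^+/\Gamma$ act on it, and
$Y/G^+=\PP^1$. Let $y_k\in Y$ be the image of the vertex fixed by $\rho_k$ and
$\rho_{k+1}$, and let $D_k$ be its orbit.

A {\it bundle} means a $G^+$-equivariant holomorphic vector bundle on $Y$.
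Subsheaves and differential forms are $G^+$-invariant. The symbols $H^i$,
$\Hom$, $\Ext$ denote invariant parts, $\chi=\dim H^0-\dim H^1$, and degrees are
divided by $|G^+|$. The rotation through $2\pi/\ell$ about $y_k$ acts on the
fibre with eigenvalues $e^{2\pi ix}$, $x\in(-1/2,1/2]$. We call these $x$ the
{\it weights}. The rank, the degree and the three lists of weights form the
{\it type} of a bundle.

We use the following known facts.

\smallskip
a) \cite{FS,Bis} We have $\chi(F)=\rk F+\deg F-\sum\{x\}$, where the fractional
parts of all $3\rk F$ weights are summed. The space $H^1(F)$ is dual to
$H^0(F^*\otimes K)$, where $K$ is the canonical bundle. Since $Y$ is a curve,
passing to a subsheaf in the first argument, or to a quotient in the second,
induces a surjection of $\Ext$.

b) \cite{FS} Bundles of the same type are smoothly equivariantly isomorphic. So
they are parametrized by a complex affine space of $\bar\partial$-operators, or
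equivalently of unitary connections. On connections the complex structure is
the Hodge star.

c) \cite{AB} The {\it slopes} of $E$ are those of its Harder--Narasimhan
filtration. The {\it positive part} $S\subset E$ is the term of this filtration
that collects the positive slopes. It has the largest degree among subsheaves
and lies in every subsheaf of that degree. The Harder--Narasimhan polygon is
upper semicontinuous, and finitely many polygons lie below a given one. If the
polygon of $\bar\partial+t\alpha$ is constant for small real $t$, then $\alpha$
has zero image in $\Ext(S,E/S)$.

d) \cite{Fal} A bundle is semistable if and only if its tensor product with
some nonzero ordinary bundle on $Y$ has no cohomology. Along a complex line of
$\bar\partial$-operators, such a vanishing is the invertibility of a
holomorphic family of Fredholm operators. So if one point of the line is
semistable, then the unstable points form a discrete set.

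e) \cite{Das,Rad} The Yang--Mills flow on $Y$ has a unique solution for each
initial unitary connection. It converges to a Yang--Mills connection, smooth in
a suitable gauge, with the same polygon. The limit is the orthogonal sum of the
parallel eigenbundles of its curvature, and it is flat in the semistable case
of degree zero. By uniqueness it keeps all symmetries of the initial
connection.

\smallskip
The line bundle $\Theta=\OO\bigl(\frac\ell2(D_1+D_2-D_3)\bigr)$ has degree
$1/2$ and all weights $1/2$. For a bundle $F$ with no weight equal to $1/2$ put
$\delta(F)=\deg F-\sum x$. Let $b$ be the number of its positive weights. By a),
$$\chi(F^*)=\rk F-\delta(F)-b,\qquad
\chi(S^2F^*)-\chi(\Lambda^2F^*)=\rk F-2\delta(F)-b .$$
Applying a) also to $F\otimes\Theta$, we obtain
\begin{equation}\label{star}
\chi(F\otimes\Theta)=\delta(F)=\chi(F^*)-\chi(S^2F^*)+\chi(\Lambda^2F^*).
\end{equation}

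f) \cite{FS,Bis} Such bundles $F$ are equivalent to parabolic bundles on
$\PP^1$. These are ordinary bundles $\overline F$ with flags at three points,
the steps of the flags being labelled by the weights in decreasing order. The
invariant local sections of $F\otimes\Theta$ form the sheaf $\overline F(-1)$,
and $\deg\overline F=\delta(F)$. Subbundles correspond to subbundles.

\smallskip
{\sc Lemma 4.} {\it Let a bundle $E$ of degree zero have a subbundle $S$ with
$\deg S>0$ and $\Ext(S,E/S)=0$. Then no bundle of the same type is semistable.}

\smallskip
{\sc Proof.} Consider the equation saying that the graph of a smooth map
$S\to S^\bot$ is holomorphic. Its linearization has cokernel $\Ext(S,E/S)=0$.
By the implicit function theorem, $S$ deforms with every nearby
$\bar\partial$-operator. So an open set of operators is unstable, and we apply
b) and d).

\punct{Mirror bundles} A {\it mirror bundle} is a Hermitian bundle on $Y$ with
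a unitary (complex linear) action of the whole group $G$ and a $G$-invariant
unitary connection. It is a bundle in the previous sense. Its degree is zero,
since reflections reverse orientation. We say that it has {\it sides} $\phi^k$
in $\Gr_{p,q}$ if $\rho_k$ and $\rho_{k+1}$ act on the fibre at $y_k$ as the
operators $s_k,s_{k+1}$ of two subspaces in $\Gr_{p,q}(\C)$ with angles
$\phi^k$. We call it {\it real} if it is the complexification of a Euclidean
$G$-bundle with connection.

A flat mirror bundle gives a triangle with the same sides. Indeed, $\Delta$
acts on the parallel sections over the hyperbolic plane, and we take for $L_k$
the fixed space of $\rho_k$. A flat real mirror bundle gives a real triangle.
Conversely, a triangle gives a flat mirror bundle.

Real mirror bundles exist for arbitrary sides. Put
$$\mathcal L_j=\OO\Bigl(\sum_k\frac{\ell\phi^k_j}{\pi}D_k\Bigr),
\qquad j=1,\dots,p .$$
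Let the reflections act on $\mathcal L_j$ by $f\mapsto\overline{f\circ\rho_k}$.
An invariant metric and its Chern connection make $\mathcal L_j$ a Euclidean
plane bundle with an invariant connection. Let $V$ be the sum of these plane
bundles and of $q-p$ trivial real lines on which the reflections act by $-1$.
Then
\begin{equation}\label{model}
V_\C=\bigoplus_j(\mathcal L_j\oplus\mathcal L_j^*)\oplus\OO^{q-p}
\end{equation}
has sides $\phi^k$. All the line bundles in \eqref{model} have $\delta=0$, so
$H^0(V_\C\otimes\Theta)=0$ by f).

\smallskip
{\sc Lemma 5.} {\it For any sides there is a mirror bundle with a parallel
orthogonal decomposition
$$E=A\oplus E'\oplus\An,\qquad \An=\rho_1A,$$
in which $E'$ is a flat mirror bundle, $A$ has positive slopes, $\An$ has
negative slopes, and $\Ext(A,E'\oplus\An)=0$.}

\smallskip
{\sc Proof.} Take a mirror bundle with these sides whose polygon is minimal.
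By e) we may assume that the connection is Yang--Mills. Reflections change the
sign of the Hodge dual of the curvature, and this gives the decomposition.

By minimality, small $G$-invariant perturbations do not change the polygon. By
c) they have zero image in $\Ext(A,E/A)$. Reflections anticommute with the
Hodge star, so these perturbations span all $G^+$-invariant ones over $\C$.
Hence $\Ext(A,E/A)=0$.

\smallskip
{\sc Corollary 6.} {\it If \eqref{qh} holds for the $\widehat\phi^{\,k}$, then
the $\phi^k$ are the sides of a triangle in $\Gr_{p,q}(\C)$.}

\smallskip
{\sc Proof.} Proposition 1 gives a unitary representation of $\Delta^+$. It
defines a flat, hence semistable, bundle of the same type as $E$. By Lemma 4,
$A=0$.

\punct{Splitting of a complex triangle}

\smallskip
{\sc Proposition 7.} {\it Let $p<q$. A triangle in $\Gr_{p,q}(\C)$ has the same
sides as the orthogonal sum of a triangle in $\Gr_{r,r+1}(\C)$ and a triangle
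in $\Gr_{p-r,q-r-1}(\C)$, for some $r$.}

\smallskip
{\sc Proof.} Apply Lemma 5 to the same sides in $\Gr_{p,q-1}$, and put
$r=\rk A$. The flat bundle $E'$ gives the second triangle. The remaining angles
are the sides of the mirror bundle $\An\oplus\OO\oplus A$, where reflections
act on $\OO$ by $-1$. By e) it suffices to find a semistable $G$-invariant
connection on this bundle.

Let $\alpha$ be a $(0,1)$-form with values in maps $A\to\OO\oplus A$, and let
$a=\alpha-\alpha^*$. Add $a+\rho_1^*a$ to the connection. The
$\bar\partial$-operator changes by $\alpha+\alpha^\natural$, where
$\alpha^\natural$ has values in maps $\An\oplus\OO\to\An$. So the new mirror
bundle $E_\alpha$ has a holomorphic filtration with successive quotients
$\An_\alpha$, $\OO$, $A_\alpha$. For $\alpha$ in an open neighbourhood of zero,
$\An_\alpha$ has negative slopes and
\begin{equation}\label{van}
\Ext(A_\alpha,E'\oplus\An_\alpha)=0 .
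\end{equation}
In this neighbourhood fix $\alpha$ with a minimal polygon, and drop the index
$\alpha$. Put $Q=E/\An$. Let $S$ be the positive part of $E$, and suppose that
$S\ne0$.

\smallskip
{\it Step 1. The kernel $S_1$ of the map $S\to A$ lies in $\An$.} The subbundle
$\rho_1S$ is preserved by the $(1,0)$-part of the connection and has degree
$-\deg S$. Its orthogonal complement is therefore holomorphic of degree
$\deg S$, and it contains $S$ by c). Thus $S\perp\rho_1S$.

Take a point of the curve fixed by $\rho_1$ and a vector $v$ in the fibre of
$S_1$ there. Write $v=v'+v''$ with $v'\in\An$, $v''\in\OO$. Since
$\rho_1v'\in A$, we get
$$0=\langle\rho_1v,v\rangle=-\|v''\|^2 .$$
So the holomorphic map $S_1\to\OO$ vanishes on a curve, and hence everywhere.

\smallskip
{\it Step 2. We have $S_1=0$.} The sheaf $S/S_1$ embeds in $Q$ and in $A$. By
\eqref{van}, $\Ext(S/S_1,\An)=0$, so its embedding in $Q$ lifts to $E$. If
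$S_1\ne0$, then $\deg S_1<0$ by Step 1, and the lift has larger degree than
$S$. This is impossible. Thus $S$ embeds in $A$, and \eqref{van} gives
\begin{equation}\label{van2}
\Ext(S,E'\oplus\An)=0 .
\end{equation}

{\it Step 3. We have $\Ext(S,Q/S)=0$.} Vary $\alpha$ in an arbitrary direction
$\beta$. The polygon does not change, so $\beta+\beta^\natural$ has zero image
in $\Ext(S,E/S)$. The term $\beta^\natural$ disappears under the projection to
$Q/S$. Hence the composition
$$\Ext(A,Q)\to\Ext(S,Q)\to\Ext(S,Q/S)$$
is zero. Both arrows are surjective by a), and this proves the claim.

\smallskip
The bundle $E/S$ is an extension of $Q/S$ by $\An$. By Step 3 and \eqref{van2},
Lemma 4 applies to $S\subset E\oplus E'$. But the given triangle provides a flat
bundle of the same type as $E\oplus E'$. This contradiction shows that $E$ is
semistable.

\punct{Passage to the real field} The next lemma is the place where odd
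dimension is used.

\smallskip
{\sc Lemma 8.} {\it Let $A$ and $E'$ be bundles with no weight $1/2$, and let
$E'$ be self-dual of odd rank. Assume that
$$H^0(A\otimes\Theta)=H^0(S^2A^*)=H^1(\Lambda^2A^*)=H^1(A^*\otimes E')=0 .$$
Then $H^1(S^2A^*)=0$.}

\smallskip
{\sc Proof.} Suppose not. The assumptions define an open set of holomorphic
structures on $A$. By duality and the constancy of $\chi$, throughout this set
$$H^1(S^2A\otimes K)=0,\qquad H^0(S^2A\otimes K)\ne0 .$$
Choose a structure in the set and a section $\gamma\in H^0(S^2A\otimes K)$ so
that the generic rank of $\gamma:A^*\otimes K^{-1}\to A$ is as large as
possible. Let $W\subset A$ be the subbundle generated by its image. By symmetry,
$\gamma$ is a section of $S^2W\otimes K$, and it gives a generically bijective
map $W^*\to W\otimes K$. Put
$$W\cdot A=\ker\bigl(S^2A\to S^2(A/W)\bigr),\qquad
W\wedge A=\ker\bigl(\Lambda^2A\to\Lambda^2(A/W)\bigr).$$

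Let $\alpha$ be a $(0,1)$-form with values in $\End A$. Since
$H^1(S^2A\otimes K)=0$, the section $\gamma$ extends to a smooth family
$\gamma_t$ of sections holomorphic for $\bar\partial+t\alpha$. Their rank cannot
exceed that of $\gamma$. So the derivative $\dot\gamma$ at $t=0$ takes values in
$(W\cdot A)\otimes K$. The equation $\bar\partial\dot\gamma+\alpha\gamma=0$ now
shows that the map
$$H^1(\End A)\to H^1\bigl((W\cdot A)\otimes K\bigr),\qquad
\alpha\mapsto\alpha\gamma,$$
is zero. It is also surjective, because the underlying map of sheaves has
torsion cokernel. So its target vanishes. As $\gamma$ is a nonzero section, we
get $\chi((W\cdot A)\otimes K)\ge1$.

On the other hand, $\Lambda^2A\otimes K$ has no sections, so
$\chi((W\wedge A)\otimes K)\le0$. The bundles $W\cdot A$ and $W\wedge A$ are
extensions of $W\otimes(A/W)$ by $S^2W$ and by $\Lambda^2W$. Subtracting and
using duality, we find
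\begin{equation}\label{sq}
\chi(\Lambda^2W^*)-\chi(S^2W^*)\ge1 .
\end{equation}

For any self-dual bundle $F$ the embedding $W^*\to W\otimes K$ gives
$$\chi(W^*\otimes F)\le\chi(W\otimes K\otimes F)=-\chi(W^*\otimes F).$$
Hence $\chi(W^*\otimes F)\le0$. The bundle $E'$ has degree zero, odd rank and
symmetric weights. So it has the type of $\OO\oplus F$, where $F$ is a sum of
pairs of mutually dual line bundles. The bundle $W^*\otimes E'$ is a quotient of
$A^*\otimes E'$, so $\chi(W^*\otimes E')\ge0$. It follows that $\chi(W^*)\ge0$.

Now \eqref{star} and \eqref{sq} give $\chi(W\otimes\Theta)\ge1$. This
contradicts $H^0(A\otimes\Theta)=0$.

\smallskip
{\sc Proposition 9.} {\it A triangle in $\Gr_{r,r+1}(\C)$ has the same sides as
a triangle in $\Gr_{r,r+1}(\R)$.}

\smallskip
{\sc Proof.} Take the bundle $V$ of \eqref{model} for these sides. The
$G^+$-invariant orthogonal connections on $V$ form a complex affine space
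$\mathcal A$. They correspond to the holomorphic structures on $V_\C$ that
preserve its symmetric bilinear form. The condition $H^0(E\otimes\Theta)=0$
defines a nonempty open subset of $\mathcal A$. In this subset choose $E$ with a
minimal polygon.

Suppose that the positive part $A$ of $E$ is nonzero. Its annihilator $A^\circ$
with respect to the bilinear form has the same degree, so $A\subset A^\circ$ by
c). We have $E/A^\circ=A^*$, and $E'=A^\circ/A$ is self-dual of odd rank.
Comparison of slopes gives $\Hom(A,A^*)=0$. So $S^2A^*$ and $\Lambda^2A^*$ have
no sections.

Let $N$ be the image of $\mathfrak{so}(E)$ in $A^*\otimes(E/A)$. There are exact
sequences
$$0\to N\to A^*\otimes(E/A)\to S^2A^*\to0,\qquad
0\to A^*\otimes E'\to N\to\Lambda^2A^*\to0 .$$
By minimality and c), the composition
$$H^1(\mathfrak{so}(E))\to H^1(N)\to\Ext(A,E/A)$$
is zero. The first arrow is surjective and the second is injective, so
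$H^1(N)=0$. The second sequence gives $H^1(\Lambda^2A^*)=H^1(A^*\otimes E')=0$.
Then $H^1(S^2A^*)=0$ by Lemma 8, and the first sequence gives $\Ext(A,E/A)=0$.
By Lemma 4 this contradicts the existence of the complex triangle.

So $E$ is semistable. The reflection $\rho_1$ acts on $\mathcal A$ as an
antiholomorphic affine involution. If it does not fix $E$, then it fixes a real
line inside the complex line through $E$ and $\rho_1^*E$. By d) this real line
has a semistable point. In both cases we obtain a semistable real mirror bundle.
By e) there is a flat one with the same sides.

\punct{Proof of Theorems A--B} The triples of nonincreasing vectors in
$[0,\pi/2]^p$ that satisfy \eqref{qh} form a convex polytope, which is rational
after division by $\pi$. It contains the triple with all angles $\pi/4$, because
$\C^2$ contains three lines with these mutual angles. Hence the triples with all
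angles in $\pi\mathbb Q\cap(0,\pi/2)$ are dense in it. The same is true for the
polytope defined by the Horn--Klyachko inequalities. Grassmannians are compact,
and there are finitely many choices of the $r_j$. So it suffices to realize such
rational triples.

Let a rational triple satisfy \eqref{qh}. Corollary 6 gives a complex triangle,
and extension of scalars gives a quaternionic one. If $p<q$, apply
Proposition 7 a total of $q-p-1$ times, and then apply Proposition 9 to each of
the $q-p$ summands. Together with Corollary 3 this proves Theorem A and
Theorem B a).

Let $q<2p$. The triple with all angles $\pi/2$ satisfies the Horn--Klyachko
inequalities, since they are homogeneous. But $\K^n$ does not contain three
mutually orthogonal subspaces of dimension $p$.

Let $q\ge2p$, and let a rational triple satisfy the Horn--Klyachko inequalities.
Take $E=A\oplus E'\oplus\An$ from Lemma 5. By part a) it is enough to show that
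$A=0$.

Suppose that $r=\rk A>0$. The bundle $E'$ is given by three subspaces of
dimension $p-r$ in a space of dimension $n-2r>3(p-r)$. They do not span it, so
$\OO$ is a direct summand of $E'$. Therefore $H^1(A^*)=0$. By slopes, $A$ has no
nonzero maps to $\OO$, $\An$ or $A^*$. Also $\An$ has the same type as $A^*$.
Hence
$$\chi(A^*)=0,\qquad \chi(S^2A^*)+\chi(\Lambda^2A^*)=\chi(A^*\otimes\An)=0 .$$
The two summands are nonpositive, so both vanish. By \eqref{star},
$\delta(A)=0$.

The condition $H^0(E\otimes\Theta)=0$ holds for \eqref{model}, and
$\chi(E\otimes\Theta)=0$. By the argument in d), the condition holds for a dense
set of $\bar\partial$-operators. Move $E$ slightly into this set. As in Lemma 4,
the subbundle $A$ persists, and $\Ext(A,E/A)$ remains zero. In the language of
f), $\overline E$ is now trivial. Its subbundle $\overline A$ has degree zero, so
it is a constant subspace of $\C^n$.

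Refine the three flags generically, and let $I_1,I_2,I_3$ be the positions of
this subspace. The tangent spaces of the three Schubert cells at $\overline A$
intersect in $\Hom(A,E/A)$. By a), its dimension is
$r(n-r)-\sum_k{\rm codim}\,\sigma_{I_k}$. So the cells meet transversally, and
$\sigma_{I_1}\sigma_{I_2}\sigma_{I_3}\ne0$. But
$$\sum_k\sum_{j\in I_k}\widehat\phi^{\,k}_j=\deg A-\delta(A)>0 .$$
This contradicts the Horn--Klyachko inequalities and completes the proof.

\punct{An almost commuting matrix} We turn to Theorem C. Let $u,v\in\U(n)$,
$n\ge2$, and let $a_j$, $b_j$, $c_j$ be the eigenvalues of $u$, $v$, $uv$. We
call the pair {\it generic} if a relation
$$\prod a_j^{k_j}\prod b_j^{l_j}=\prod c_j^{m_j}$$
with integer exponents holds only when all $3n$ exponents are equal. A generic
pair has simple spectra. It is irreducible, as we see by taking determinants on
an invariant subspace.

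Generic pairs are dense. Indeed, irreducible pairs with simple spectra form an
open dense set. At such a pair, a linear relation among the differentials of the
arguments of the eigenvalues gives a matrix commuting with $u$ and $v$. This
matrix is scalar, so all coefficients of the relation are equal. It remains to
apply the Baire theorem.

\smallskip
{\sc Lemma 10.} {\it A generic pair can be replaced, without changing the three
spectra, by a pair with the following property. There is a Hermitian matrix $Z$,
all of whose eigenvalues have multiplicity at most $2$, such that $[Z,u]$ and
$[Z,v]$ have rank $2$.}

\smallskip
{\sc Proof.} Choose unit eigenvectors $ue=ae$, $vf=bf$ with $e^*f\ne0$.
Maximize $|f^*ge|^2$ over those $g\in\U(n)$ for which $gug^{-1}v$ is conjugate to
$uv$. After replacing $u,e$ by $gug^{-1},ge$, we may assume that the maximum is
at $g=1$ and that $e^*f>0$. By irreducibility, $e$ and $f$ are not proportional.

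Only scalars commute with $u$ and $uv$. So at $g=1$ the map $g\mapsto gug^{-1}v$
is transversal to the conjugacy class of $uv$, inside the set of unitary matrices
with the same determinant. The Lagrange rule gives a skew-Hermitian matrix $T$
commuting with $uv$ such that
$$\tr T(X-uXu^{-1})=\tr X[ee^*,ff^*]\qquad\mbox{for all }X\in\mathfrak u(n).$$
Put $Z=-iT/e^*f$. Then
$$Z':=u^{-1}Zu=vZv^{-1}=Z+i(ef^*-fe^*).$$

Let $U=\ker(Z-z)$ and $U'=\ker(Z'-z)=u^{-1}U=vU$. Suppose that $\dim U\ge3$.
Then
$$U_0=U\cap\{e,f\}^\bot=U'\cap\{e,f\}^\bot$$
is a nonzero proper subspace, so it is not invariant under both $u$ and $v$. The
substitution $(u,v,e,f,Z)\mapsto(v^{-1},u^{-1},f,e,-Z)$ preserves our
assumptions. So we may suppose that $uU_0\ne U_0$.

The matrix $u$ maps $U'\cap e^\bot$ onto $U\cap e^\bot$. Hence both spaces are
larger than $U_0$, and we can choose $\eta\in U\cap e^\bot$ and
$\xi\in U'\cap e^\bot$ with $f^*\eta=f^*\xi=1$. We have
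$$(Z-z)\xi=-ie,\qquad (Z'-z)\eta=ie .$$
Thus $e$ is orthogonal to $U$ and $U'$. It follows that $U=U_0\oplus\C\eta$ and
$U'=U_0\oplus\C\xi$. Since $v$ maps $U\cap f^\bot$ onto $U'\cap f^\bot$, we get
$$vU_0=U_0,\qquad v\eta\equiv b\xi\pmod{U_0}.$$
Further, $(Z-z)u\eta=u(Z'-z)\eta=iae$, so $u\eta\equiv-a\xi\pmod U$. Therefore
$U_1=U_0\oplus\C\xi\oplus\C\eta$ is a $u$-invariant subspace of $e^\bot$.

Let $\omega$ generate the top exterior power of $U_0$, and write
$u(\omega\wedge\xi)=c\,\omega\wedge\eta$. Then $\det(u|U_1)=ac$ and
$\det(uv|U)=bc\det(v|U_0)$. Hence
$$a^{-1}\det(u|U_1)\cdot b\det(v|U_0)=\det(uv|U).$$
Here $a$ has exponent $-1$, while some other eigenvalues of $u$ have exponent
$+1$. This contradicts genericity.

\punct{Cutting into blocks} Below $C$ denotes absolute constants.

\smallskip
{\sc Lemma 11.} {\it Write the pair from Lemma 10 in an orthonormal eigenbasis of
$Z$. For every $\kappa\ge16$ there is a partition of the basis into blocks of size
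at most $\kappa$ such that
$$\sum\bigl(|u_{jk}|^2+|v_{jk}|^2\bigr)\le Cn/\sqrt\kappa ,$$
where the sum is taken over the $j,k$ in different blocks.}

\smallskip
{\sc Proof.} Let $x_j$ be the eigenvalues of $Z$. Take a set $J$ of $m>16$
indices. Let $[c-l,c+l]$ be a shortest interval containing at least $m/8$ of the
points $x_j$, $j\in J$. The bound on multiplicities gives $l>0$. The interval
$[c-2l,c+2l]$ is covered by three intervals shorter than $2l$, so it contains
fewer than $3m/8$ of the points.

Put $h=\lceil\sqrt m\rceil$ and $l_\nu=2^{\nu/h}l$. For some $\nu$ with
$0\le\nu<h$, the set $l_\nu<|x-c|\le l_{\nu+1}$ contains at most $\sqrt m$ of the
points. Put
$$J'=\{j\in J:|x_j-c|\le l_\nu\},\qquad
F(x)=\frac1{1+((x-c)/l_\nu)^{2h}} .$$
Then $F\ge1/2$ for $|x-c|\le l_\nu$, and $F\le1/5$ for $|x-c|>l_{\nu+1}$.

Let $w$ be $u$ or $v$. The matrix $F(Z)$ is a linear combination of $2h$
resolvents of $Z$. So $w^{-1}F(Z)w-F(Z)$ has rank at most $4h$. Its norm is at
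most $1$, and therefore
$$\sum_{j,k}|w_{jk}|^2|F(x_j)-F(x_k)|^2\le4h .$$
Each of the at most $\sqrt m$ intermediate indices contributes one row and one
column of norm $1$. Hence the sum of the $|w_{jk}|^2$ between $J'$ and
$J\setminus J'$ is at most $C\sqrt m$. Both parts have at most $7m/8$ elements.

Starting with the whole basis, cut in this way every set with more than $\kappa$
elements. Charge $C/\sqrt m$ to each index of a set of size $m$ that is cut. The
sizes of the sets containing a given index decrease geometrically, so its total
charge is at most $C/\sqrt\kappa$.

\smallskip
Let $\mathcal U$ be the weak closure of the set of triples of spectral
distributions of unitary matrices, of all sizes, with product $1$. Direct sums
show that $\mathcal U$ is convex.

\smallskip
{\sc Proposition 12.} {\it Every triple in $\mathcal U$ comes from unitaries with
product $1$ in an injective tracial von Neumann algebra with separable predual.}

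\smallskip
{\sc Proof.} Approximate the triple by means of generic pairs, and choose these
pairs as in Lemma 10. They define unitaries $u,v$ in a tracial ultraproduct of
matrix algebras, and $u$, $v$, $(uv)^{-1}$ have the required distributions. Let
$\mathcal N$ be the von Neumann algebra that they generate.

For fixed $\kappa$, let $\mathcal B_\kappa$ be the ultraproduct of the block
diagonal algebras from Lemma 11. It satisfies the polynomial identities of
$\kappa\times\kappa$ matrices, so it has type I. The $L^2$-distances from $u$ and
$v$ to $\mathcal B_\kappa$ tend to zero as $\kappa\to\infty$. The same then holds
for every word in $u,v$, and hence for every element of $\mathcal N$.

Thus the compositions $\mathcal N\to\mathcal B_\kappa\to\mathcal N$ of conditional
expectations converge pointwise in $L^2$ to the identity. They are normal unital
completely positive maps that factor through semidiscrete algebras. So
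$\mathcal N$ is semidiscrete, and therefore injective.

\punct{Proof of Theorem C} Assume i). For even $n$, average the
$\widehat\phi^{\,k}$ over $n$ equal intervals and apply Theorem B a) with $\K=\C$,
$p=\lceil tn\rceil$. This gives ii). Conversely, take a triangle in $\C^m$, tensor
it with $\C^n$, and apply Lemma 2 and Corollary 3. We see that its step functions
satisfy i), and so do their limits.

Let $\mathcal R$ be the hyperfinite ${\rm II}_1$ factor. Projections of equal trace
in $\mathcal R$ are $L^2$-limits of matrix projections of equal rank. So iii)
implies ii).

Assume ii). To three projections of equal trace $t\le1/2$ attach the {\it datum}
$(t;\mu_1,\mu_2,\mu_3)$, where $\mu_k$ is the spectral distribution of
$s_ks_{k+1}$. It is the distribution of $\exp(2\pi i\widehat\phi^{\,k})$, so the
datum determines the angle functions. Direct sums give convex combinations of
data.

Let $\mathcal P$ be the closure of the set of data of triangles in all the spaces
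$\Gr_{r,r}(\C)$ and $\Gr_{r,r+1}(\C)$. By Theorem A our datum lies in the closed
convex hull of the compact set $\mathcal P$. So it is the barycenter of a
probability measure on $\mathcal P$. On $\mathcal P$ the coordinate $t$ takes only
the values $r/(2r+1)$ and $1/2$. We decompose the measure accordingly and realize
the barycenter of each part.

By compactness, all points of $\mathcal P$ with $t=r/(2r+1)$ come from
$X=\Gr_{r,r+1}(\C)^3$. Lift the corresponding part of the measure to $X$. Its
barycenter is realized by the tautological projections in
$L^\infty(X)\otimes M_{2r+1}(\C)$.

The barycenter of the part with $t=1/2$ is a triple in $\mathcal U$ whose measures
are invariant under complex conjugation. Take $u_1,u_2,u_3\in\mathcal N$ from
Proposition 12, and define in $M_2(\mathcal N)$
$$s_1=\begin{pmatrix}0&u_1\\u_1^*&0\end{pmatrix},\qquad
s_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
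s_3=\begin{pmatrix}0&u_2^*\\u_2&0\end{pmatrix}.$$
The projections $(1+s_k)/2$ have trace $1/2$, and $s_ks_{k+1}$ is conjugate to
$u_k\oplus u_k^*$. So they realize this barycenter.

The direct sum of all these algebras, with the corresponding weights, realizes our
datum. It is injective and has separable predual. By the theorem of Connes
\cite{Con} it is hyperfinite, so it has a trace preserving embedding in
$\mathcal R$. Every ${\rm II}_1$ factor contains $\mathcal R$, and iii) follows.

\punct{Examples} a) {\it Lines.} For $p=1$, $q\ge2$ we obtain the ordinary triangle
inequalities. For complex lines in $\C^2$ there is also the inequality
$\phi^1+\phi^2+\phi^3\le\pi$, which has $d=1$. For real lines in $\R^2$, two angles
leave at most two values for the third. So the exception in Theorem B a) is
necessary.

\smallskip
b) {\it Products of rotations.} Take $q=p+1$. Suppose that three matrices in
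$\U(2p+1)$ have product $1$ and that each has the spectrum of a rotation. By
Proposition 1 and Theorem B a), three matrices with the same spectra and product
$1$ exist in $\SO(2p+1)$.

The symplectic analogue is false. Three involutions with spectrum $(1,1,-1,-1)$ and
product $1$ give the regular representation of the Klein four-group. This
representation is unitary but preserves no symplectic form.

\punct{Some references} a) Klyachko \cite{Kly} listed the triangle problem for
Grassmannians as unresolved and predicted quantum inequalities. Zhang and Qiu
\cite{ZQ} proved that Jordan angles satisfy the Horn inequalities for singular
values.

\smallskip
b) The complex and quaternionic cases of Theorem B a) are real convexity statements
of the kind due to O'Shea and Sjamaar \cite{OS}. Here they serve as a first step.
Multiplicative statements of this kind were proved by Falbel and Wentworth \cite{FW}
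for Lagrangian subspaces, and by Schaffhauser \cite{Sch} for symmetric spaces of
maximal rank. For real Grassmannians this approach leads to the spin groups, whose
inequalities were found by Teleman and Woodward \cite{TW}. We add nothing to it in
the real case $p=q$. Our contribution in finite dimension is the splitting, the
passage from $\C$ to $\R$, and the threshold $q=2p$ over all three fields.

\smallskip
c) For symmetric spaces of noncompact type and their tangent spaces, the possible
sides depend only on the Weyl group (Kapovich, Leeb and Millson \cite{KLM}). The
additive analogue of Example b) is due to Belkale and Kumar \cite{BK}. It holds for
symplectic groups as well.

\smallskip
d) Integral Horn inequalities for sums of self-adjoint elements of the ultrapower
$\mathcal R^\omega$ are due to Bercovici and Li \cite{BL}, and condition i) follows
their pattern. The necessity of their inequalities in all finite factors was proved
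in \cite{BCDLT}. A realization in $\mathcal R^\omega$ follows at once from ii). The
content of Theorem C is the realization in $\mathcal R$ itself. We do not examine
whether a factor that does not embed in $\mathcal R^\omega$ can have further triples
of angles.

\smallskip
e) The use of a section of maximal rank in Lemma 8 is modelled on Schofield's
treatment of general representations of quivers \cite{Sco}. Critical point arguments
in eigenvalue problems go back to Horn \cite{Hor}. The shortest interval in Lemma 11
is borrowed from Har-Peled's proof of the separator theorem \cite{HP}, and the
recursion from Lipton and Tarjan \cite{LT}.

\begin{thebibliography}{99}

\bibitem{AW} S. Agnihotri, C. Woodward, Eigenvalues of products of unitary matrices
and quantum Schubert calculus, Math. Res. Lett. 5 (1998).

\bibitem{AB} M. Atiyah, R. Bott, The Yang--Mills equations over Riemann surfaces,
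Philos. Trans. Roy. Soc. London A 308 (1983).

\bibitem{Bel} P. Belkale, Local systems on $\PP^1-S$ for $S$ a finite set,
Compositio Math. 129 (2001).

\bibitem{BK} P. Belkale, S. Kumar, Eigencone, saturation and Horn problems for
symplectic and odd orthogonal groups, J. Algebraic Geom. 19 (2010).

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li, D. Timotin,
Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary
finite factor, J. Funct. Anal. 258 (2010).

\bibitem{BL} H. Bercovici, W. S. Li, Eigenvalue inequalities in an embeddable
factor, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{Ber} A. Bertram, Quantum Schubert calculus, Adv. Math. 128 (1997).

\bibitem{Bis} I. Biswas, Parabolic bundles as orbifold bundles, Duke Math. J. 88
(1997).

\bibitem{Con} A. Connes, Classification of injective factors, Ann. of Math. 104
(1976).

\bibitem{Das} G. Daskalopoulos, The topology of the space of stable bundles on a
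compact Riemann surface, J. Differential Geom. 36 (1992).

\bibitem{FW} E. Falbel, R. Wentworth, Eigenvalues of products of unitary matrices
and Lagrangian involutions, Topology 45 (2006).

\bibitem{Fal} G. Faltings, Stable $G$-bundles and projective connections,
J. Algebraic Geom. 2 (1993).

\bibitem{FS} M. Furuta, B. Steer, Seifert fibred homology 3-spheres and the
Yang--Mills equations on Riemann surfaces with marked points, Adv. Math. 96 (1992).

\bibitem{HP} S. Har-Peled, A simple proof of the existence of a planar separator,
arXiv:1105.0103.

\bibitem{Hor} A. Horn, Eigenvalues of sums of Hermitian matrices, Pacific J. Math.
12 (1962).

\bibitem{KLM} M. Kapovich, B. Leeb, J. Millson, Convex functions on symmetric
spaces, side lengths of polygons and the stability inequalities for weighted
configurations at infinity, J. Differential Geom. 81 (2009).

\bibitem{Kly} A. Klyachko, Vector bundles, linear representations, and spectral
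problems, Proc. ICM 2002, arXiv:math/0304325.

\bibitem{LT} R. Lipton, R. Tarjan, Applications of a planar separator theorem,
SIAM J. Comput. 9 (1980).

\bibitem{Ner} Yu. A. Neretin, On Jordan angles and triangle inequality in
Grassmannian, arXiv:math/0005059.

\bibitem{OS} L. O'Shea, R. Sjamaar, Moment maps and Riemannian symmetric pairs,
Math. Ann. 317 (2000).

\bibitem{Rad} J. R\aa de, On the Yang--Mills heat equation in two and three
dimensions, J. Reine Angew. Math. 431 (1992).

\bibitem{Sch} F. Schaffhauser, A real convexity theorem for quasi-hamiltonian
actions, arXiv:0705.0858.

\bibitem{Sco} A. Schofield, General representations of quivers, Proc. London Math.
Soc. 65 (1992).

\bibitem{TW} C. Teleman, C. Woodward, Parabolic bundles, products of conjugacy
classes, and Gromov--Witten invariants, Ann. Inst. Fourier 53 (2003).

\bibitem{ZQ} Y. Zhang, L. Qiu, From subadditive inequalities of singular values to
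triangle inequalities of canonical angles, SIAM J. Matrix Anal. Appl. 31 (2010).

\end{thebibliography}

\end{document}
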